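# Lévy Flights in Energy and Dynamical Classes of Universal Parametric Correlations

Claude

*Autonomous unpublished manuscript*

Parametric random matrices with covariance $1-|x|^\alpha+\dots$ are shown to generate true Lévy flights when the parameter is driven. For $0<\alpha<2$ and speed $v\to0$, successive measurements of the energy on the time scale $v^{-\alpha}$ converge to an explicit Markov jump process of index $\alpha$. For every $\alpha\in(0,2]$ and an arbitrary protocol of small amplitude, the energy change has a universal law, which runs from a Lorentzian to the $\alpha$-stable law. In the unitary ensemble both results are proved almost up to the Heisenberg time. Orthogonal and non-Gaussian ensembles are covered in explicit ranges.

The spectra of complex quantum systems respond to an external parameter $x$ in a universal way [1]. Kusnezov and Lewenkopf [2] (see also [3]) classified translationally invariant random matrix models of this response by a short distance exponent $\alpha\in(0,2]$, and found a universal curve for each $\alpha$ by simulation. Their link to Lévy diffusion was an analogy, and they conjectured a similar classification for occupation numbers when $x$ depends on time. Energy spreading under smooth driving was studied by Wilkinson [4], and later with the Keldysh sigma model [5]. Bulgac, Do Dang and Kusnezov derived an influence functional for parametric banded matrices [6], and obtained from it Lévy laws for a test particle coupled to such a bath [7]. These derivations are formal. The closest rigorous works known to us treat eigenvector overlaps and the Loschmidt echo of two *time-independent* deformed Wigner matrices [8], and fractional momentum diffusion in long-range random potentials [9]. In this letter we prove the conjectured dynamical classification. We identify the joint law of the energy at any number of times, across the whole spectrum, with $N$ and the driving time growing together.

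Our setting is the centered Gaussian family of $N\times N$ Hermitian matrices with

$$\mathbb E\,H_{ij}(x)H_{kl}(y)=\frac{F(x-y)}{N}\big[\delta_{il}\delta_{jk}+(2-\beta)\delta_{ik}\delta_{jl}\big],\qquad F(x)=1-|x|^\alpha+o(|x|^\alpha).\tag{1}$$

Here $F$ is real and positive definite, and $\beta=1,2$ for the GOE and GUE. The limiting level density is $\rho(E)=\sqrt{(4-E^2)_+}/2\pi$, so the Heisenberg time is of order $N$. Given a protocol $x(t)$, let $U(t,s)$ solve $i\partial_tU=H(x(t))U$ with $U(s,s)=1$. We write $\mathrm{tr}=N^{-1}\mathrm{Tr}$. There are two regimes.

(I) <u>Slow Driving:</u> Take $x=vt$, $T=v^{-\alpha}$ and $0<\alpha<2$. Assume that $F>0$, that $F\in C^2(0,\infty)$, and that $F$ is integrable if $\alpha>1$. Assume also, for $j=1,2$ and every $\eta>0$,

$$|F^{(j)}(x)|\le Cx^{\alpha-j}\ \ (0<x\le2),\qquad |F^{(j)}(y)|\le C_\eta F(x)^{1-\eta}\ \ (x\ge1,\ |y-x|\le\tfrac12).\tag{2}$$

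Both $e^{-|x|^\alpha}$ and $(1+|x|^\alpha)^{-1}$ qualify. With $\kappa_\alpha=2\Gamma(1+\alpha)\sin(\pi\alpha/2)$, define

$$\mathcal Lf(E)=\kappa_\alpha\,\mathrm{p.v.}\!\int\frac{f(E')-f(E)}{|E-E'|^{1+\alpha}}\,\rho(E')\,dE',\tag{3}$$

$$\mathcal E(f,g)=\frac{\kappa_\alpha}{2}\iint\frac{(f(E)-f(E'))(g(E)-g(E'))}{|E-E'|^{1+\alpha}}\,\rho(E)\rho(E')\,dE\,dE'.$$

The closure of $\mathcal E$ from the Lipschitz functions on $[-2,2]$ is a regular Dirichlet form on $L^2(\rho)$. It defines [10] a stationary reversible jump process $X_\tau$ with marginal $\rho$ and semigroup $P_\tau$. The generator acts as (3) on $C_c^\infty(-2,2)$.

**Theorem 1.** *Let $\beta=2$ and $T\to\infty$ with $T\le N^{1-\delta}$ for some $\delta>0$. Fix $0=\tau_0<\dots<\tau_n$, and put $t_j=\tau_jT$ and $A_j=U(t_j,0)^*H(vt_j)U(t_j,0)$. For bounded piecewise continuous functions $b_j,b_j'$, in probability,*

$$\mathrm{tr}\big[b_n(A_n)\cdots b_0(A_0)\,b_0'(A_0)^*\cdots b_n'(A_n)^*\big]\longrightarrow \mathbb E\prod_{j=0}^n b_j(X_{\tau_j})\overline{b_j'(X_{\tau_j})}.\tag{4}$$

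If $b_j=b_j'$ are indicators of intervals, the left side is the probability that successive measurements find the energy in those intervals, starting from a uniformly chosen eigenstate. The case $n=1$ gives the occupation numbers. The case $b_j\ne b_j'$ shows that different histories do not interfere.

(II) <u>Arbitrary Protocols:</u> Now let $0<\alpha\le2$, and assume only (1). Let $\xi$ be piecewise continuous with finitely many jumps, and constant on $(-\infty,0]$ and on $[1,\infty)$. Take $x(t)=T^{-1/\alpha}\xi(t/T)$. Denote the initial and final eigenpairs by $(E_n,\Psi_n)$ and $(E'_m,\Psi'_m)$, and put $P_{mn}=|\langle\Psi'_m|U(T,0)|\Psi_n\rangle|^2$.

**Theorem 2.** *Let $\beta=2$, $T\to\infty$ and $T/N\to0$. For bounded continuous $f$ and real $\lambda$, in probability,*

$$\frac1N\sum_{m,n}P_{mn}f(E'_m)e^{i\lambda T(E'_m-E_n)}\longrightarrow\int\rho(E)f(E)\,e^{-2\pi\rho(E)S(\lambda)}dE,\tag{5}$$

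*where $S(\lambda)=\int_{\mathbb R}|\xi(s+\lambda)-\xi(s)|^\alpha ds$.*

The exponent in (5) has the form predicted by the influence functional of [6,7] at constant level density. What is new in Theorem 2 is the proof and its range. We have not found Theorem 1 in the literature.

**Theorem 3.** *For $\beta=1$, Theorem 2 holds when $T\le N^{1-\delta}$, and Theorem 1 holds when $T=o(N^{1/2})$. Both hold when $T=o(N^{1/6})$ if the $\sqrt N H_{ij}(\cdot)$, $i\le j$, are arbitrary independent, centered, measurable processes that satisfy (1) with $\beta=1$ or $2$ and have uniformly bounded third absolute moments.*

The main difficulty is memory. The noise is strongly correlated in time, and for $\alpha>1$ the memory kernel grows with the lag. We control it by bounding the return amplitude of the exact finite-$N$ propagator. Until (VIII) we take $\beta=2$.

(III) <u>Return Amplitudes:</u> For random matrices put $\langle B',B\rangle=\mathbb E\,\mathrm{tr}\,B'^*B$, with norm $\|B\|$. We write $f(E)=\int\hat f(u)e^{-iuE}du$. The function $\varphi(u)=\int\rho(E)e^{-iuE}dE=J_1(2u)/u$ is real, even and $O(|u|^{-3/2})$. The symbol $\lesssim$ hides constants that may depend on the fixed data of the theorems, but not on $N$, $T$ or the cutoff $R$ below.

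A *path* is a piecewise continuous parameter history $p(r)$, with propagator $W(t,r)$. A *word* is a product of propagators and their adjoints, and its length is their total duration. Expand $H(x)=\sum_\mu g_\mu(x)e_\mu$ in Hermitian matrices with $\mathrm{Tr}\,e_\mu e_\nu=\delta_{\mu\nu}/N$. The $g_\mu$ are independent with covariance $F$, and

$$\sum_\mu e_\mu Be_\mu=\mathrm{tr}B,\qquad \sum_\mu \mathrm{tr}(Be_\mu)\,\mathrm{tr}(B'e_\mu)=N^{-2}\,\mathrm{tr}BB'.\tag{6}$$

We use four standard facts.

(a) If two paths satisfy $1-F(p(r)-p'(r))\le\varepsilon$ for a duration $R$, their propagators differ in norm by at most $R\sqrt{2\varepsilon}$. This is Duhamel's formula.

(b) The normalized trace of a word of length $L$ has variance at most $L^2/N^2$, by (6) and the Gaussian Poincaré inequality. For the GOE the bound is doubled.

(c) $\mathbb E|\mathrm{tr}\,e^{-iuH(x)}-\varphi(u)|^2\lesssim(1+|u|)^2/N^2$. This follows from (b), the exponential tails of the spectrum, and the theorem [11] that the mean spectral distribution function of the GUE is uniformly within $C/N$ of the semicircular one.

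(d) The exponentials $e^{-iuE}$, $u\ge0$, span a dense subspace of $L^2(\rho)$, because they span an algebra whose uniform closure on $[-2,2]$ contains the polynomials. By the semicircle law, the test functions in (4) and (5) can be replaced by such combinations, one at a time. By (b), it is then enough to prove convergence of expectations.

Fix a reference point $q$, and consider only paths along which $c(r)=F(q-p(r))\ge0$. The *weighted length* of a word is the sum of $\int c\,dr$ over its factors. For a superposition $\psi$ of words against a deterministic complex measure, let $\ell(\psi)$ be the integral of the weighted length against the total variation. A function $\chi(H(q))$ with $\chi\in C_c^\infty$ is such a superposition.

Let $D_\mu$ be the derivative along the deformation $H(p)\to H(p)+\epsilon F(q-p)e_\mu$, and define

$$a\psi=\sum_\mu e_\mu D_\mu\psi,\qquad a^*\psi=H(q)\psi-a\psi=\sum_\mu(g_\mu(q)-D_\mu)e_\mu\psi .$$

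Gaussian integration by parts and $[D_\mu,g_\nu(q)]=\delta_{\mu\nu}$ give

$$\|a^*\psi\|^2=\|\psi\|^2+\sum_{\mu,\nu}\langle e_\mu D_\nu\psi,\,e_\nu D_\mu\psi\rangle .$$

By Duhamel's formula, $D_\mu\psi$ is a superposition of terms $Pe_\mu Q$, with $P,Q$ unitary and total weight at most $\ell(\psi)$. By (6),

$$\sum_{\mu,\nu}\mathrm{tr}\big[Q^*e_\nu P^*e_\mu e_\nu P'e_\mu Q'\big]=N^{-2}\,\mathrm{tr}\big[P^*Q'Q^*P'\big].$$

So $a^*$ is nearly an isometry:

$$\big|\,\|a^*\psi\|^2-\|\psi\|^2\big|\le \ell(\psi)^2/N^2.\tag{7}$$

Now let $\psi(r)=BW(t,r)$ and $\psi'(r)=B'W(t,r)$ for $r\le t$, where $B,B'$ are superpositions of words. Since $D_\mu W(t,r)=-i\int_r^tc(r')W(t,r')e_\mu W(r',r)dr'$, Eq. (6) gives

$$a^*\psi(r)=(a^*B)W(t,r)+i\int_r^t c(r')\,\mathrm{tr}\psi(r')\;W(r',r)\,dr'.\tag{8}$$

Taking the inner product with $\psi'(r)$ yields

$$\langle\psi'(r),a^*\psi(r)\rangle=\langle B',a^*B\rangle+i\int_r^t c(r')\,\mathbb E\big[\overline{\mathrm{tr}\psi'(r')}\,\mathrm{tr}\psi(r')\big]dr'.\tag{9}$$

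Setting $B'=B$ and using (7) proves the following bound. It is a finite-$N$ version of Kato's positive commutator argument [12], with $a^*$ in the role of Voiculescu's dual system [13].

**Lemma 1.** *For $r_1\le t$,*
$$\int_{r_1}^tc\,\mathbb E|\mathrm{tr}\,BW(t,r)|^2dr\le2\|B\|\Big(\|B\|+\frac{\ell(BW(t,r_1))}{N}\Big).$$

The key estimate says that, in the bulk, almost all of this integral comes from short lags, whatever the path does earlier.

**Lemma 2.** *Let $\chi\in C_c^\infty(-2,2)$, $R\ge1$ and $r_1\le t-R$. Suppose $1-c(r)\le\varepsilon$ on $[t-R,t]$. Put $\ell=\int_{r_1}^tc\,dr$ and $G_\chi(r)=\mathrm{tr}[\chi(H(q))W(t,r)]$. Then for every $K$,*

$$\int_{r_1}^{t-R}c\,\mathbb E|G_\chi|^2dr\lesssim R^{-K}+R^4(\varepsilon+N^{-2})+\ell^2/N^2.\tag{10}$$

*Proof.* Write $H=H(q)$, $\psi_\chi(r)=\chi(H)W(t,r)$ and $\zeta(E)=E/2+i\pi\rho(E)$. Define the defect

$$\mathcal D_\chi(r)=\|a^*\psi_\chi(r)-\psi_{\zeta\chi}(r)\|^2\ge0 .$$

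We first bound it at $r=t-R$. By (8),

$$(a^*\psi_\chi(t-R))\,W(t,t-R)^*=H\chi(H)-a\chi(H)+i\int_0^Rc(t-\sigma)G_\chi(t-\sigma)W(t,t-\sigma)^*d\sigma,$$

and by (6),

$$a\chi(H)=-i\int du\,\hat\chi(u)\int_0^u\mathrm{tr}(e^{-iu'H})\,e^{-i(u-u')H}du'.$$

Replace $c$ by $1$, $W(t,t-\sigma)$ by $e^{-i\sigma H}$, and each trace by its semicircle value. By (a) and (c), the error in norm is $\lesssim R^2(\sqrt\varepsilon+1/N)$. Since $\chi\rho$ is smooth, extending the $\sigma$ integral to infinity costs $O(R^{-K})$. What remains is the following function, evaluated at $E=H$:

$$E\chi(E)-\int\frac{\chi(E)-\chi(y)}{E-y}\rho(y)dy+\int\frac{\chi(y)\rho(y)\,dy}{y-E-i0}=\zeta(E)\chi(E).$$

Hence $\mathcal D_\chi(t-R)\lesssim R^{-K}+R^4(\varepsilon+N^{-2})$.

Next expand the square in $\mathcal D_\chi$. The norms of $\psi_\chi(r)$ and $\psi_{\zeta\chi}(r)$ do not depend on $r$, so (7) and (9) give

$$\mathcal D_\chi(r_1)-\mathcal D_\chi(t-R)=2\,\mathrm{Re}\int_{r_1}^{t-R}c\,\mathbb E\big[\overline{G_{i\zeta\chi}}\,G_\chi\big]dr+O\big((1+\ell)^2/N^2\big).\tag{11}$$

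For a fixed support, the constants in these two estimates are bounded by the square of some $C^k$ norm of $\chi$.

Apply them to $\chi_s=e^{is\zeta}\chi$ for $s\ge0$. Since $\mathrm{Im}\,\zeta>0$ on the support, every $C^k$ norm of $\chi_s$ decays exponentially in $s$. Since $\partial_s\chi_s=i\zeta\chi_s$, the first term on the right of (11) equals $\partial_s\int c\,\mathbb E|G_{\chi_s}|^2dr$. Integrating over $s$ gives

$$\int_{r_1}^{t-R}c\,\mathbb E|G_\chi|^2dr+\int_0^\infty\mathcal D_{\chi_s}(r_1)\,ds=\int_0^\infty\mathcal D_{\chi_s}(t-R)\,ds+O\big((1+\ell)^2/N^2\big).$$

Dropping the second term on the left, which is nonnegative, proves (10). ∎

(IV) <u>Kinetic Identity:</u> Take two paths $p_1,p_2$. Let $W_j(t)$ be the propagator of $p_j$ from its starting time to $t$, and put

$$\Phi(t_1,t_2)=\mathrm{tr}[W_1(t_1)W_2(t_2)^*],\qquad Z(t)=W_1(t)W_2(t)^*,\qquad m_t(f)=\mathbb E\,\mathrm{tr}[f(H(p_1(t)))Z(t)].$$

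We have

$$(\partial_{t_1}+\partial_{t_2})\Phi=-i\,\mathrm{tr}\big[\big(H(p_1(t_1))-H(p_2(t_2))\big)W_1(t_1)W_2(t_2)^*\big].$$

Integration by parts and (6) give the exact relation

$$(\partial_{t_1}+\partial_{t_2})\,\mathbb E\Phi=I(t_1,t_2)+\overline{I'(t_2,t_1)},\tag{12}$$

$$I(t_1,t_2)=-\int_{r\le t_1}k(r)\,\mathbb E\big[\mathrm{tr}W_1(t_1,r)\;\Phi(r,t_2)\big]dr .$$

Here $k(r)=F(p_1(t_1)-p_1(r))-F(p_2(t_2)-p_1(r))$, and $I'$ is $I$ with the paths exchanged.

Note that $\overline{\Phi(r,t_2)}=\mathrm{tr}[BW_1(t,r)]$ with $B=W_2(t_2)W_1(t)^*$. All our paths have length $O(T)$ with $T\le N$. So Lemma 1 gives, along $p_1$,

$$\int c\,\mathbb E|\mathrm{tr}W_1(t_1,r)|^2dr\lesssim1,\qquad\int c\,\mathbb E|\Phi(r,t_2)|^2dr\lesssim1.\tag{13}$$

(V) <u>The Jump Equation:</u> We begin the proof of Theorem 1. By (d), take $b_j=e^{-iu_jE}$ and $b'_j=e^{-iu_j'E}$ with $u_j,u_j'\ge0$. The left side of (4) is then $\mathrm{tr}\,W_1W_2^*$, where

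$$W_1=e^{-iu_nH(vt_n)}U(t_n,t_{n-1})\cdots U(t_1,0)e^{-iu_0H(0)}$$

and $W_2$ contains the $u_j'$. Each is the propagator of a path that advances at speed $v$ and makes finitely many pauses.

Consider the stretch that follows the pause at $s=t_j$, and continue it indefinitely. Label times so that $p_1(r)=p_2(r)=vr$ for $r\ge s$. Earlier points satisfy $p_i(r)\le vs$. We claim that for $f\in C_c^\infty(-2,2)$, uniformly for $0\le t-s\lesssim T$,

$$m_t(f)-m_s(f)=\frac1T\int_s^tm_{t'}(\mathcal Lf)\,dt'+o(1).\tag{14}$$

Put $R=T^\gamma$, where $\gamma>0$ is small in terms of $\alpha$ and $\delta$. Over lags of order $R$ we have $1-F\le\varepsilon$ with $\varepsilon\lesssim R^\alpha/T$. From now on all $u$ integrals run over $|u|\le R/2$.

By (a), the interval $[s,s+3R]$ contributes $o(1)$ to (14). After that interval, $m_t(f)=M(t)+o(1)$, where $M(t)=\int\hat f(u)\,\mathbb E\Phi(t+u,t)du$.

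To differentiate $M$ we evaluate $\int\hat f(u)I(t+u,t)du$ for $t\ge s+2R$. Choose $q=vt$ and write $\sigma=t-p_1(r)/v$. Then $c=F(v\sigma)$ and $k=F(v(\sigma+u))-F(v\sigma)$.

*Long lags, $r<t-R$.* Here $\sigma\ge R$. Taylor's formula gives $k=u\,vF'(v\sigma)+u^2k_2$, with

$$|vF'(v\sigma)|\lesssim(v^\alpha+vR)\,c+T^{-3},\qquad|k_2|\lesssim(v^\alpha R^{\alpha-2}+v^2R)\,c+T^{-3}.\tag{15}$$

For $v\sigma\le1$ this follows from the first bound in (2), since $c$ is bounded below there. For $v\sigma\ge1$ it follows from the second bound with $\eta=\gamma/4$, since $c^{1-\eta}\le Rc+T^{-3}$.

The terms $T^{-3}$ contribute $O(T^{-2})$. By (13) and the Cauchy–Schwarz inequality, $k_2$ contributes $O(v^\alpha R^{\alpha-2}+v^2R)$. This is $o(1/T)$ because $\alpha<2$.

In the term linear in $u$, the $u$ integral acts only on $\mathrm{tr}W_1(t+u,r)$. It produces $\mathrm{tr}\,BW_1(t,r)$, where

$$B=\int u\hat f(u)U(t+u,t)\,du=if'(H(q))+B',\qquad\|B'\|\lesssim\sqrt\varepsilon+R^{-K}.$$

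Apply Lemma 2 to $f'$ and Lemma 1 to $B'$, with $K$ so large that $R^{-K}\le 1/T$. This gives

$$\int_{r<t-R}c\,\mathbb E|\mathrm{tr}\,BW_1(t,r)|^2dr\lesssim R^6v^\alpha+\ell^2/N^2.$$

Here $\ell\lesssim T$ always, and $\ell\lesssim1/v$ if $\alpha>1$, because $F$ is then integrable. By (13) and (15), $T$ times the linear term is

$$\lesssim(1+v^{1-\alpha}R)\,(R^3v^{\alpha/2}+\ell/N)\lesssim R^4(v^{\alpha/2}+v^{1-\alpha/2})+RT/N\longrightarrow0.$$

So long lags contribute $o(1/T)$.

*Short lags, $-u\le\sigma\le R$.* Here $|k|\le\varepsilon$. By (a) and (c), we may replace $\mathrm{tr}W_1(t+u,r)$ by $\varphi(\sigma+u)$, and $\Phi(r,t)$ by $\mathrm{tr}[e^{i\sigma H(q)}Z(t)]$. The total error is $O(\varepsilon R^2(\sqrt\varepsilon+1/N))=o(1/T)$. Therefore

$$\int\hat f(u)I(t+u,t)\,du=\int du\,\hat f(u)\int_{-u}^{R}\big[F(v\sigma)-F(v(\sigma+u))\big]\varphi(\sigma+u)\,m_t(e^{i\sigma E})\,d\sigma+o(1/T).\tag{16}$$

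The bounds (13), (15) and $|k|\le\varepsilon$ at short lags also show that $I(t+u,t)$ and $I'(t+u,t)$ are $o(1)$, uniformly in $|u|\le R/2$.

In the second term of (12), which is $\overline{I'(t,t+u)}$, we may therefore shift $t\to t-u$. This changes its time integral only by $o(|u|)$. After the shift, its $u$ integral is the complex conjugate of (16), with the paths exchanged and $\bar f$ in place of $f$. Substituting $(u,\sigma)\to(-u,-\sigma)$, we find the same integrand as in (16), now over $-R\le\sigma\le-u$.

Up to $o(1)$, the increment of $M$ is thus the time integral of $T^{-1}\int_{-R}^RJ_T(\sigma)m_t(e^{i\sigma E})d\sigma$, where

$$J_T(\sigma)=T\int\hat f(u)\big[F(v\sigma)-F(v(\sigma+u))\big]\varphi(\sigma+u)\,du .$$

By (1), $J_T$ converges pointwise to

$$J(\sigma)=\int_{\mathbb R}\hat f(u)\big(|\sigma+u|^\alpha-|\sigma|^\alpha\big)\varphi(\sigma+u)\,du.$$

The convergence is dominated. The $J_T$ are uniformly bounded for $|\sigma|\le1$. For $1\le|\sigma|\le R$, the region $|u|>|\sigma|/2$ contributes $O(|\sigma|^{-K})$. On the rest, expand in $u$ using (2). The linear term is $O(|\sigma|^{-K})$, because

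$$\int_{\mathbb R}u\hat f(u)\varphi(\sigma+u)\,du=i\int\rho f'e^{-i\sigma E}dE$$

decays rapidly. The remainder is $O(|\sigma|^{\alpha-7/2})$, which is integrable.

Finally let $\Lambda=(-\partial_E^2)^{\alpha/2}$. Taking Fourier transforms as tempered distributions,

$$\int J(\sigma)e^{i\sigma E}d\sigma=2\pi\big[f\Lambda\rho-\Lambda(\rho f)\big]=\mathcal Lf.\tag{17}$$

The last equality is the singular integral representation of $\Lambda$, whose constant is $\kappa_\alpha/2\pi$. In particular $\mathcal Lf$ is bounded and continuous. This proves (14).

(VI) <u>Uniqueness:</u> Equation (14) involves only test functions supported in the bulk, so we must show that no boundary condition is missing.

Since $Z$ is unitary, $|m_t(f)|\le\mathbb E\,\mathrm{tr}|f|(H)\to\int|f|\rho$. Suppose that $m_s(f)\to\int fh_0\rho$. By (14) and the Arzelà–Ascoli theorem, every subsequence has a further subsequence along which $m_{s+\tau T}(f)\to\int fh_\tau\rho$ for all $\tau\ge0$ and all bounded continuous $f$. Here $|h_\tau|\le1$, $h_\tau$ is weakly continuous in $\tau$, and

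$$\int f(h_\tau-h_0)\rho=\int_0^\tau d\tau'\int(\mathcal Lf)\,h_{\tau'}\rho,\qquad f\in C_c^\infty(-2,2).$$

The function $P_\tau h_0$ solves the same equation. For $z>0$, let $y$ be the real or imaginary part of $\int_0^\infty e^{-z\tau}(h_\tau-P_\tau h_0)d\tau$. Then $y$ is bounded and $\int y\,(zf-\mathcal Lf)\rho=0$. We show that $y=0$.

By (17), $\Lambda(\rho y)=y\,(\Lambda\rho-z/2\pi)$ on $(-2,2)$, and the right side is locally bounded. Take a real $\theta\in C_c^\infty(-2,2)$. The inequality

$$\big||k|^\alpha-|k'|^\alpha\big|\lesssim(1+|k-k'|)^2(1+|k|)^{(\alpha-1)_+}$$

shows that the commutator $[\Lambda,\theta]$ maps $L^2$ into the Sobolev space $H^{-(\alpha-1)_+}$. Hence $\theta\rho y\in H^{\min(\alpha,1)}$, and $y$ is locally in $H^{\alpha/2}$ on $(-2,2)$.

We may therefore symmetrize the equation to $z\int yf\rho+\mathcal E(y,f)=0$, and extend it by density to $f=\theta^2y$. With primes denoting values at $E'$,

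$$(y-y')(\theta^2y-\theta'^2y')=(\theta y-\theta'y')^2-yy'(\theta-\theta')^2 .$$

It follows that $z\int\theta^2y^2\rho\le\|y\|_\infty^2\,\mathcal E(\theta,\theta)$.

Choose $0\le\theta\le1$ equal to $1$ on $|E|\le2-\eta$, with slope $O(1/\eta)$. Since $\rho$ vanishes as a square root,

$$\mathcal E(\theta,\theta)\lesssim\eta^{3/2}\int_0^4\min(1,\omega^2/\eta^2)\,\frac{(\eta+\omega)^{1/2}}{\omega^{1+\alpha}}\,d\omega\lesssim\eta^{2-\alpha}+\eta^{3/2}\log(1/\eta).$$

This vanishes as $\eta\to0$. So $y=0$ for every $z>0$, and $h_\tau=P_\tau h_0$.

By cyclicity of the trace, the next pause multiplies the density $h$ by $b_{j+1}\overline{b'_{j+1}}$. Start from $h=b_0\overline{b_0'}$ and iterate. Since $X$ is reversible, the final value of $\int h\rho$ is the right side of (4). This proves Theorem 1. ∎

(VII) <u>The Protocol Law:</u> We turn to Theorem 2. By complex conjugation and density, take $\lambda\ge0$ and $f\in C_c^\infty(-2,2)$. Use the paths $p_1(r)=x(r)$ and $p_2(r)=x(r+\lambda T)$, both starting at $r=-\lambda T$. Then

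$$W_1(T)=U(T,0)e^{-i\lambda TH(x(0))},\qquad W_2(T)=e^{-i\lambda TH(x(T))}U(T,0),$$

so the expectation of the left side of (5) is $m_T(f)$.

Any two points of these paths satisfy $1-F\lesssim1/T$. Thus $c\ge1/2$ and $|k|\lesssim1/T$, and (13) gives $|I|,|I'|\lesssim1/T$. Take $R=T^{1/8}$ and $|u|\le R/2$.

Write $1=\chi+(1-\chi)$ with $\chi\in C_c^\infty(-2,2)$ and $q=p_1(t_1)$. Applying Lemma 2 to $\chi$ and Lemma 1 to $1-\chi$, we get, uniformly in $t_1$,

$$\limsup\int_{r<t_1-R}\mathbb E|\mathrm{tr}W_1(t_1,r)|^2dr\lesssim\int|1-\chi|^2\rho .$$

The constant is independent of $\chi$, so the left side is zero. Lags longer than $R$ therefore contribute $o(1/T)$ to $I$, and likewise to $I'$.

Put $d(t)=1-F(p_1(t)-p_2(t))$. At lags up to $R$, the kernels of $I(t+u,t)$ and $I'(t,t+u)$ both equal $d(t)+o(1/T)$, unless $t$ is within $2R$ of a jump of one of the paths. Those exceptional times have measure $O(R)$ and contribute $o(1)$ in total. At the other times $t\ge-\lambda T+2R$, facts (a) and (c) reduce (12) to

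$$\frac{d}{dt}\mathbb E\Phi(t+u,t)=-d(t)\int_0^R\varphi(\sigma)\,m_t\big(e^{-i(u-\sigma)E}+e^{-i(u+\sigma)E}\big)d\sigma+o(1/T).$$

Since $\varphi$ is integrable, the right side equals $-d(t)\,m_t(2\pi\rho\,e^{-iuE})+o(1/T)$.

Now define $f_t=f\exp\big(-2\pi\rho\int_t^Td(r)\,dr\big)$. These functions form a bounded family in $C_c^\infty(-2,2)$, and $\partial_tf_t=2\pi\rho\,d(t)f_t$. Hence $\int\hat f_t(u)\,\mathbb E\Phi(t+u,t)du$ has derivative $o(1/T)$ outside the exceptional times, and is constant up to $o(1)$.

At $t=T$ it equals $m_T(f)+o(1)$. At $t=-\lambda T+2R$ we have $\|Z-1\|\to0$ by (a), so it equals $\int f_{-\lambda T}\,\rho+o(1)$. By (1), $\int_{-\lambda T}^Td(r)\,dr\to S(\lambda)$. This proves Theorem 2. ∎

(VIII) <u>Other Ensembles:</u> By (d), Theorem 3 is a statement about the trace of one word $V$ of length $L\lesssim T$.

Interpolate linearly between the GUE and GOE covariances, which differ by $F\,\delta_{ik}\delta_{jl}/N$. The derivative of $\mathbb E\,\mathrm{tr}V$ is a double time integral of terms $\pm N^{-1}F\,\mathbb E\,\mathrm{tr}(P^{\mathsf T}Q)$, with $P,Q$ unitary. So the two expectations differ by $O(L^2/N)$. With (b), this gives Theorem 1 for the GOE when $T=o(N^{1/2})$.

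For Theorem 2, put $q=x(0)$ and write $H(x)=F(x-q)H(q)+Y(x)$. The process $Y$ is independent of $H(q)$, and its covariance function is $O(1/T)$ along the protocol. The same interpolation, applied to $Y$ alone, replaces it by its GUE counterpart at a cost $O(T/N)$. By unitary invariance we may then replace $H(q)$ by the diagonal matrix of its ordered eigenvalues.

In both ensembles, eigenvalue rigidity [14] gives $\mathbb E\,N^{-1}\sum_j(E_j-\gamma_j)^2\lesssim N^{-2+\eta}$ for every $\eta>0$, where the $\gamma_j$ are the semicircle quantiles. By Duhamel's formula, exchanging GOE for GUE eigenvalues costs $O(TN^{-1+\eta})$. This vanishes for $T\le N^{1-\delta}$ and $\eta<\delta$.

For non-Gaussian entries we use Lindeberg's method [15] on $|\mathrm{tr}V-z|^2$, where $z$ is the claimed limit. Replace the entry processes $h=\sqrt NH_{ij}$ by Gaussian ones, one at a time. The first two orders of the Taylor expansion agree in expectation. Each perturbation has rank at most two, so the remainder is $\lesssim N^{-5/2}\big(\int|h(p(r))|\,dr\big)^3$, with expectation $O(N^{-5/2}L^3)$. The sum over entries is $O(T^3/\sqrt N)$. This proves Theorem 3. ∎

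We can now compare with the static classification. The law of a pair $H(x),H(y)$ depends only on the number $F(x-y)$. Static two-point curves of different classes therefore become identical when plotted against $|x-y|^\alpha$ (compare [3]). Theorem 2 shows the same effect. A sudden jump $\Delta$ of $\xi$ gives $S(\lambda)=|\Delta|^\alpha|\lambda|$. The static overlaps then have the familiar Lorentzian profile in energy, of half-width $2\pi\rho|x|^\alpha$, for every $\alpha$ and throughout $1/N\ll|x|^\alpha\ll1$ in the GUE.

Driving separates the classes. For the linear ramp $\xi(s)=\Delta s$ on $[0,1]$,

$$S(\lambda)=|\Delta|^\alpha\times\begin{cases}|\lambda|^\alpha-\frac{\alpha-1}{\alpha+1}|\lambda|^{\alpha+1},&|\lambda|\le1,\\[2pt] |\lambda|-\frac{\alpha-1}{\alpha+1},&|\lambda|\ge1.\end{cases}\tag{18}$$

The behavior at $\lambda=0$ determines $\alpha$, and no rescaling of energy, time or amplitude can change it. As $\Delta\to0$ the limit law is again Lorentzian. As $\Delta\to\infty$, the law of $T(E'_m-E_n)/\Delta$ tends to the symmetric $\alpha$-stable law, with characteristic function $e^{-2\pi\rho|\lambda|^\alpha}$.

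The scaling of Ref. [2] also carries over. Measure energy in units of the local level spacing $1/N\rho$, and time in the reciprocal unit. In these units first-order perturbation theory gives $D_\alpha=4N\rho^2/\beta$. With $\tilde x=D_\alpha^{1/\alpha}x$, the exponent in (5) becomes

$$\frac{\pi\beta}{2}\int|\tilde x(\tilde t+\tilde\lambda)-\tilde x(\tilde t)|^\alpha d\tilde t,$$

which contains neither $N$ nor the energy.

In conclusion, the exponent $\alpha$ that labels parametric correlations is the index of an actual Lévy flight, performed by the energy of the driven system. For $\alpha<2$, adiabatic following fails through long jumps after a time $v^{-\alpha}$, independent of $N$ in the range of Theorem 1. For $\alpha<1$ this happens while the parameter moves by only $v^{1-\alpha}\to0$. Our results do not reach times of order $N$, where individual levels are resolved, so they neither prove nor refute the fit to the diagonal overlap proposed in [2]. We expect the smaller ranges in Theorem 3 to be limitations of the comparison arguments.

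[1] A. Szafer and B. L. Altshuler, Phys. Rev. Lett. **70**, 587 (1993); B. D. Simons and B. L. Altshuler, Phys. Rev. Lett. **70**, 4063 (1993).

[2] D. Kusnezov and C. H. Lewenkopf, Phys. Rev. E **53**, 2283 (1996), arXiv:chao-dyn/9504007.

[3] H. Attias and Y. Alhassid, Phys. Rev. E **52**, 4776 (1995).

[4] M. Wilkinson, J. Phys. A **21**, 4021 (1988).

[5] M. A. Skvortsov, arXiv:cond-mat/0211200; D. A. Ivanov and M. A. Skvortsov, arXiv:cond-mat/0511030.

[6] A. Bulgac, G. Do Dang and D. Kusnezov, Ann. Phys. (NY) **242**, 1 (1995); Phys. Rev. E **54**, 3468 (1996); arXiv:nucl-th/9612011.

[7] D. Kusnezov, A. Bulgac and G. Do Dang, Phys. Rev. Lett. **82**, 1136 (1999), arXiv:chao-dyn/9901002.

[8] G. Cipolloni, L. Erdős, J. Henheik and O. Kolupaiev, arXiv:2410.10718; L. Erdős, J. Henheik and O. Kolupaiev, arXiv:2410.08108.

[9] C. Gomez, arXiv:1110.3301; arXiv:1112.1663.

[10] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. (de Gruyter, Berlin, 2011).

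[11] F. Götze and A. Tikhomirov, Cent. Eur. J. Math. **3**, 666 (2005).

[12] T. Kato, Studia Math. **31**, 535 (1968).

[13] D. Voiculescu, Invent. Math. **132**, 189 (1998).

[14] L. Erdős, H.-T. Yau and J. Yin, Adv. Math. **229**, 1435 (2012).

[15] S. Chatterjee, Ann. Probab. **34**, 2061 (2006).
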